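# Duality and two-sided bounds of percolation thresholds in the enhanced binary tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bond-percolation thresholds of the enhanced binary tree (EBT) satisfy $0.3028\le p_{c1}<0.31$ and $0.56<p_{c2}\le 0.57$. These bounds exclude both values that have been proposed as exact, $(\sqrt{13}-3)/2$ and $1/2$. We also prove that the duality relation between the thresholds of the EBT and its dual holds, although neither lattice is transitive. Finally, the cluster of the midpoint occupies a finite fraction of the system already at $p_{c2}$, so the upper transition is discontinuous.

## 1. Introduction

Percolation on a negatively curved lattice typically has two transitions [1,2]. An infinite cluster appears at a lower threshold $p_{c1}$. A cluster containing a finite fraction of a large system appears only at an upper threshold $p_{c2}$.

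The enhanced binary tree $G$ is a standard example [3]. Its layer $l\ge0$ is a ring of vertices $(l,i)$, with $i$ taken modulo $3\cdot2^l$. The vertex $(l,i)$ is joined to its children $(l+1,2i)$ and $(l+1,2i+1)$, and the midpoint $O$ is joined to layer $0$. Other conventions near $O$ affect only constants in our arguments. We draw $l$ increasing downward and write $G_L$ for the finite system ending at layer $L$. The dual lattice $\bar G$ has the same rings, but $(l,i)$ has the single child $(l+1,2i)$. Its vertex $(l,i)$ is the face of $G$ just above the bond between $(l,i-1)$ and $(l,i)$. A dual bond is open when the bond it crosses is closed. Bars denote thresholds of $\bar G$.

Nogawa and Hasegawa [3] measured $p_{c1}=0.304(1)$ and $\bar p_{c1}=0.436(1)$. They inferred $p_{c2}=0.564(1)$ from the duality relation known for transitive lattices [2], and this step was disputed [4,5]. Minnhagen and Baek [6] proposed $p_{c1}=(\sqrt{13}-3)/2\approx0.302776$ and $p_{c2}=1/2$. Baek and Minnhagen [7] proved $1/4\le p_{c1}<0.355059$, and argued from approximate recursions that $p_{c2}=1/2$ and that duality fails. Later, the simulations of Gu and Ziff [8] gave $p_{c2}=0.564(10)$, and Baek [9] obtained $p_{c2}\gtrsim0.55$ by phenomenological renormalization. Li [10] proved a duality relation for site percolation on semi-transitive planar graphs of minimum degree seven, a class that excludes the EBT. To our knowledge, no proof has improved the bounds on $p_{c1}$ in [7] or decided the duality question.

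In this work we prove

$$0.3028\le p_{c1}<0.31,\qquad 0.56<p_{c2}\le0.57, \tag{1}$$

$$p_{c2}+\bar p_{c1}=1, \tag{2}$$

$$\inf_{L}\ \min_{x\in G_L}P(x\leftrightarrow O\text{ in }G_L)>0\quad\text{at }p=p_{c2}. \tag{3}$$

We also show that $p_{c2}$ is the threshold for uniqueness of the infinite cluster. The jump implied by Eq. (3) was tentatively suggested by the data in [3]. No simulation is used: the decimals in the proofs are rounded values of explicit expressions.

Section 2 characterizes the lower threshold of both lattices and bounds $p_{c1}$. Section 3 treats duality and $p_{c2}$. Section 4 proves Eq. (3), and Section 5 is a summary.

## 2. Lower threshold

Below, $p$ is the occupation probability of the lattice under discussion and $q=1-p$. The positive constants $c,C$ may depend on $p$ and change from line to line. We use the Harris and BK inequalities freely [11].

Letting $i$ range over $\mathbb Z$ unrolls $G$ and $\bar G$ into half-planes $H$ and $\bar H$. Arguments apply to both unless one is named. The vertex $(l,i)$ has horizontal position $i2^{-l}$, and a *spacing* of layer $l$ is $2^{-l}$. The layers at and below any vertex form a rescaled copy of the half-plane seen from $o=(0,0)$. The *slab* $[l,n]$ consists of layers $l,\dots,n$.

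### 2.1. A growth rate

Choose $x=(n,i)$ with $i$ uniform in $\{0,\dots,2^n-1\}$. Let $\pi_n$ be the probability that $x$ is joined to layer $0$ in the slab $[0,n]$, and put $Y_n=2^n\pi_n$. Such layer probabilities were used by Hutchcroft [12] for nonunimodular transitive graphs.

Start in layer $n+m$ and explore until layer $m$ is reached. The leftmost vertex reached there is uniform modulo $2^m$ by translation invariance, and the slab $[0,m]$ is still unexamined. Hence $Y_{n+m}\ge Y_nY_m$, and

$$Y_n\le\lambda^n,\qquad\lambda=\lim_{n\to\infty} Y_n^{1/n}. \tag{4}$$

The set of $p$ with $\lambda>1$ is the union of the open sets $\{Y_n>1\}$. There is therefore a largest $p_*$ with $\lambda(p_*)\le1$. Sections 2.2 and 3.2 show directly that $p_*<0.31$ in $H$ and $p_*<0.44$ in $\bar H$. We now identify $p_*$ with the lower threshold.

The *cone* of a vertex in layer $l$ consists of the vertices in layers $\ge l$ lying within $K$ spacings of it horizontally. A lattice *percolates in cones* if, for some $K$, the apex has an infinite open path in its cone with positive probability. If the dual percolates in cones, then every $x$ in layer $n$ satisfies

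$$P(\text{the cluster of }x\text{ extends to horizontal distance }d)\le Ce^{-cd}, \tag{5}$$

$$P(x\leftrightarrow\text{layer }0)\le Ce^{-cn}. \tag{6}$$

For Eq. (5), take a row of disjoint cones along the top. Each independently contains a blocking dual path from the top to infinity with probability bounded below.

For Eq. (6), define an *arch* at layer $l<n$. It is a horizontal dual path running $2K+2$ spacings to each side of $x$, together with an infinite dual path in the cone of each end. An open arch exists with probability bounded below. It confines the cluster of $x$ to layers $\ge l$ and to a distance of $3K+4$ spacings. Arches at layers $l,l+2,l+4,\dots$ use disjoint bonds, which gives Eq. (6).

These estimates apply for $p\le0.44$ in $\bar H$, because the binary tree in its dual is supercritical. They also apply for $p\le0.31$ in $H$. Indeed, $\bar H$ contains the tree in which $(l,i)$ is followed by $(l+1,2i)$ and, through it, by $(l+1,2i+1)$. Its mean offspring is $q+q^2>1$.

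**There is no infinite cluster for $p\le p_*$.** Let $Z_n$ count the vertices of layer $n$ joined to $o$ in $[0,n]$. Let $W$ count the vertices of layer $0$ in the cluster of $o$; it is finite by Eq. (5). If each vertex counted by $Y_n$ shares unit mass among the top vertices of its slab cluster, translation invariance gives
$$1\ge Y_n\ge E[Z_n/W].$$
Given the slab $[0,n]$, we have $Z_{n+1}=0$ with probability at least $q^{2Z_n}$. Thus $Z_n\to\infty$ almost surely when the cluster is infinite, and Fatou's lemma shows that this has probability zero.

On the rings, an infinite cluster contains, for every $l$, an infinite path starting in layer $l$ and staying in layers $\ge l$. Until it has travelled horizontal distance $1$, such a path sees a copy of the half-plane. By Eq. (5), its probability is at most $3\cdot2^l\,Ce^{-c2^l}$, which tends to zero.

**The lattice percolates in cones for $p>p_*$.** By monotonicity we may assume that Eq. (5) applies. Take an integer $d=O(n)$ with $2^nCe^{-cd}\le1$. Restricting paths to horizontal distance $d$ from their start lowers $Y_n$ by at most one. By translation invariance, $o$ is then joined on average to at least $Y_n-1$ vertices of layer $n$. The paths lie within distance $2d$ of $o$ and use no horizontal bond of layer $0$.

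Keep only the best residue class of these vertices modulo $9d$. Its mean size is at least $(Y_n-1)/9d$, which exceeds one for large $n$. Repeat the construction from each kept vertex. All descendants of a vertex stay in its cone with $K=4d$, and the cones of siblings are disjoint. We obtain a supercritical Galton–Watson process inside a cone.

Deep cones embed in the ring lattices. Hence $p_*=p_{c1}$ for $H$ and $p_*=\bar p_{c1}$ for $\bar H$.

### 2.2. Upper bound

We explore upward from $x$. In each layer we hold a set of *seeds* known to be joined to $x$, and we reach the vertices joined to them by open horizontal bonds. A *site* is a vertex with an upward bond, that is, any vertex of $H$ or an even vertex of $\bar H$. A reached site is *marked* if that bond is open. The parents of the marked sites are the next seeds. As in the proof of Eq. (4), the parity of their position is uniform and independent of the history viewed up to translation.

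Let $w$ be the distance between the extreme seeds. The right side is *clear* if the rightmost reached site in the layer below was marked and, in $H$, was a left child. The left side is treated symmetrically.

When there is a single seed $b$, we allow one detour on each clear side. On the right, suppose that the horizontal run stops at $j$; in $\bar H$ we also require $j>b$. We examine the path from $j$ to $j+1$ around the face below the closed bond. If it is open, the run continues from $j+1$. This path has three bonds in $H$ and four in $\bar H$, and clearness ensures that none was examined before.

Give the seeds the weight
$$f=1+g_1\mathbf 1_{w\ge1}+g_2\mathbf 1_{w\ge2}+\beta\times(\text{number of clear sides}),$$
with $f=0$ if there are none. Suppose that the expected next weight $Tf$ is always at least $\mu f$ for some $\mu>1/2$. Then $\pi_n\ge c\mu^n$, so $\lambda>1$. We have

$$Tf=Q_0+g_1Q_1+g_2Q_2+\beta n_c. \tag{7}$$

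Here $Q_j$ is the probability that the next seeds exist and have width at least $j$. The mean number of clear sides is $n_c=p$ in $H$ and $n_c=2p\,P(\text{some site is reached})$ in $\bar H$. No term decreases when more vertices are reached.

A *ray* is a row of sites whose first site is reached, each further site being reached from the previous one with probability $\rho$. Here $\rho=p$ in $H$ and $\rho=p^2$ in $\bar H$. The probability of no mark beyond a reached site is $\phi=(1-\rho)/(1-\rho q)$, so a ray contains a mark with probability $\psi=1-q\phi$. The position of the last mark, and the distance from the first mark to the last, have generating functions
$$\ell(z)=\frac{p\phi}{1-\rho z},\qquad \kappa(z)=\frac{p\phi}{1-\rho q}\Big(1+\frac{p\rho z}{1-\rho z}\Big).$$

Let $(\alpha,\alpha',\theta)$ denote two opposite rays, present independently with probabilities $\alpha$ and $\alpha'$. If $\theta=0$, they start at distance $D=1$. Otherwise $D=2$, and the site between them is independently marked with probability $\theta$. Put $\nu=1-\alpha\psi$ and $\nu'=1-\alpha'\psi$. The distance $s$ between the extreme marks has generating function

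$$\alpha\alpha'z^D\ell^2+(\alpha\nu'+\alpha'\nu)\,[\theta z\ell+(1-\theta)\kappa]+\theta\nu\nu'. \tag{8}$$

Its value at $z=1$ is $Q_0$. For $j\ge1$, we have $Q_j=\frac12[P(s\ge2j-1)+P(s\ge2j)]$ in $H$ and $Q_j=P(s\ge j)$ in $\bar H$.

Now take $H$ with $p=0.31$ and $(g_1,g_2,\beta)=(0.375,0.19,0.012)$. For $w\ge2$, keep the two outward rays and one inner neighbour of an extreme seed. Such a neighbour is reached with probability at least $1-q^2$, and larger separations only increase $s$. Without detours, Eqs. (7) and (8) give the following lower estimates.

| $w$ | configuration | $Q_0$ | $Q_1$ | $Q_2$ | $Tf$ | $f/2$ |
|---|---|---|---|---|---|---|
| $0$ | $(1,p,0)$ | .468392 | .070378 | .010951 | .50058 | .5 |
| $1$ | $(1,1,0)$ | .633190 | .156742 | .028572 | .70111 | .6995 |
| $\ge2$ | $(1,1,p-pq^2)$ | .692763 | .238364 | .066483 | .79850 | .7945 |

The last column assumes no clear side for $w=0$ and two clear sides otherwise. A single seed in $H$ has at most one clear side. Its detour raises $Q_0$ by $(1-Q_0)p^3\psi>0.0062>\beta/2$. Thus $Tf>f/2$ in each of finitely many cases, and $p_{c1}<0.31$.

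### 2.3. Lower bound

An estimate in the other direction must control all detours. Baek [9] replaced the lower layers by a chain whose bond probability is the leading eigenvalue of a transfer matrix. We first turn this idea into a stochastic inequality.

Consider a *strip* of two layers whose lower horizontal bonds have probability $r$, the other bonds having probability $p$. Move a frontier of one upper and one lower vertex to the right. Its three live states record whether the upper vertex, both vertices, or the lower vertex is joined to the source. Adding an upper, lower or vertical bond acts on row vectors by
$$M_t=\begin{pmatrix}p&0&0\\0&p&q\\0&0&1\end{pmatrix},\quad M_b=\begin{pmatrix}1&0&0\\1-r&r&0\\0&0&r\end{pmatrix},\quad M_v=\begin{pmatrix}q&p&0\\0&1&0\\0&p&q\end{pmatrix}.$$
One period is $M=M_tM_bM_vM_bM_v$ in $H$ and $M=M_tM_b^2M_v$ in $\bar H$. Assume that

$$r\ge p,\qquad M\mathbf h\le r\mathbf h\ \text{ for some positive vector }\mathbf h. \tag{9}$$

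Call a top horizontal bond of a slab *cut* if an open dual path crosses it and continues inside the slab to the face below the bottom layer. We claim that **the uncut bonds of any slab are stochastically dominated by independent bonds of probability $r$.** Two published results are needed.

- Conditioned on a vertex not being joined to a given set, increasing events determined by its cluster are positively correlated [13, Theorem 1.2].
- Let a stationary $\{0,1\}$-valued sequence be positively associated after conditioning on zeros in any finite set. If $k$ consecutive zeros have probability at most $r^k$ for every $k$, the sequence dominates independent variables of density $1-r$ [14, Theorem 1.2].

Place a separate dual vertex above each top bond. Apply the first result to the dual cluster of the bottom face in finite truncations, and pass to the limit. The indicators of cut bonds then have the association property in the second result. It remains to show that $k$ consecutive bonds are uncut with probability $a_k\le r^k$.

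For a single layer this follows from $p\le r$. For a thicker slab, form the strip of its top two layers, declaring a lower bond open when it is uncut in the slab below. By induction, these bonds are dominated by independent ones of probability $r$. A top bond cut in the strip is also cut in the slab. By planar duality, $k$ consecutive uncut bonds therefore force a crossing of $k$ periods of the strip. Equation (9) gives $a_k\le Cr^k$. The Harris inequality gives $a_k^j\le a_{jk}$, so $a_k\le r^k$, and the claim follows.

Now let $\mathcal C_l$ be the full cluster of $x$ in $[l,n]$, and let $A_l$ be its intersection with layer $l$. Let $[i_-,i_+]$ be the *hull* of $A_l$, the smallest interval containing it. Condition on $\mathcal C_l$ and mark every site of the hull whose upward bond is open. If there is no mark, $A_{l-1}$ is empty. Otherwise let $[a,b]$ be the hull of the parents of the marks, and put $w=b-a$.

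The cluster $\mathcal C_l$ crosses its slab. By planarity, any other cluster of that slab meets layer $l$ only to the left of the hull, only inside it, or only to its right. Excursions from layer $l-1$ through $\mathcal C_l$ or through an inner cluster begin and end in $[a,b]$. A path can therefore advance beyond $b$ only by horizontal bonds and by excursions to the right of $\mathcal C_l$.

The regions to the left and right of $\mathcal C_l$ carry independent unconditioned configurations. Complete each independently to a full slab. An excursion passes under uncut bonds only, so the claim above gives a coupling with

$$A_{l-1}\subset[a-X',\,b+X]. \tag{10}$$

Here $X$ is the rightward reach from $b$ along the upper layer of the strip, with the lower vertices up to $i_+$ deleted. The variable $X'$ is its left counterpart, and the two are independent given the marks.

If the strip starts with state distribution $\mathbf v$, then

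$$P(X\ge j)=\mathbf vM^{j-1}\mathbf u,\qquad \mathbf u=\Big(p,\ \frac{p}{1-qr_*},\ \frac{pr_*}{1-qr_*}\Big)^{\!\top}. \tag{11}$$

Here $r_*=r$ in $H$ and $r_*=r^2$ in $\bar H$. The entries of $\mathbf u$ are the probabilities of reaching some further upper vertex.

Take $H$ with $p=0.3028$ and $r=0.352$. Then
$$M=\begin{pmatrix}.188611&.114189&0\\.203946&.191402&.041991\\.048154&.084589&.060228\end{pmatrix},$$
and Eq. (9) holds with $\mathbf h=(1,1.43,0.58)^\top$.

The law of $X=X_m$ depends on $m=i_+-2b$, and that of $X'$ on $m'=2a+1-i_-$. We have $\mathbf v=(q,p,0)$ for $m=0$ and $\mathbf v=(1,0,0)$ for $m=1$. Further, $X_{m+2}$ is $0$ with probability $q$ and is otherwise distributed as $1+X_m$. Since $X_m$ decreases stochastically with $m$, we may use $X_3$ for all $m\ge3$. Equation (11) gives the following.

| $m$ | $P(X_m=0)$ | $P(X_m=1)$ | $P(X_m=2)$ | $e_m=EX_m$ |
|---|---|---|---|---|
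| 0 | .667380 | .217102 | .075022 | .510564 |
| 1 | .697200 | .199867 | .067019 | .461076 |
| 2 | .697200 | .202083 | .065739 | .457399 |
| 3 | .697200 | .211112 | .060520 | .442414 |

Define $F(k)=k+1.7-\delta_k$, where
$$(\delta_1,\delta_2,\delta_3)=(0.738,0.282,0.072),\qquad(\eta_3,\eta_4,\eta_5)=(0.92,0.64,0.44),$$
and all other $\delta_k,\eta_k$ vanish. A set whose hull has $k$ vertices receives weight $F(k)$ if it is an interval and $F(k)-\eta_k$ if it has a hole. The empty set has weight zero. We show that the expected weight is at least halved in each step.

Suppose that $w=2$. With probability $q^4$, the two downward and two horizontal bonds of $a+1$ are closed. Let $k'$ be the size of the interval in Eq. (10). Then $A_{l-1}$ has a hole or a shorter hull. Since $\eta_{k'}\le F(k')-F(k'-1)$, its weight is at most $F(k')-\eta_{k'}$. The mean saving is smallest for $m=m'=0$, where it exceeds $0.66q^4>0.155$. Given $(m,m',w)$, the expected new weight is thus at most
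$$\Gamma_{mm'}(w)=EF(1+w+X_m+X'_{m'})-0.155\,\mathbf 1_{w=2}.$$
The values needed, rounded upward, are as follows.

| $mm'$ | 00 | 01 | 02 | 03 | 11 | 12 | 13 | 22 | 23 |
|---|---|---|---|---|---|---|---|---|---|
| $w=0$ | | 3.2379 | 3.2338 | 3.2172 | 3.1753 | 3.1712 | 3.1546 | 3.1671 | 3.1505 |
| $w=1$ | 4.5747 | 4.5200 | 4.5162 | 4.5008 | 4.4651 | 4.4613 | | | |
| $w=2$ | 5.5341 | 5.4832 | | | | | | | |

For a hull of size $k$, the possible triples satisfy $m+m'+2w=k$. Put $t=1-q^2$, $\omega_0=p$, and $\omega_m=tq^{m-1}$ for $m\ge1$. Averaging over parity, a triple with $w\ge1$ has probability $\omega_m\omega_{m'}/2$. A triple with $w=0$ has probability $pq^{k-1}/2$ if $mm'=0$, and $tq^{k-2}/2$ otherwise. Let $S(k)$ be the sum of $\Gamma_{mm'}(w)$ against these probabilities.

| $k$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $S(k)\le$ | .9805 | 1.7084 | 2.3132 | 2.8471 | 3.3435 |
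| $F(k)/2$ | .9810 | 1.7090 | 2.3140 | 2.8500 | 3.3500 |

For $k\ge6$, write $\Gamma_{mm'}(w)=2.7+w+e_m+e_{m'}-\Delta$ with $\Delta\ge0$. The case $m=m'=0$ shows that $\Delta\ge0.42,\ 0.146,\ 0.187$ for $w=0,1,2$, respectively. The values $m=0,1,2$ have probabilities $p/2,\ t/2,\ tq/2$, and likewise for $m'$. The contribution of $w$ is
$$\frac12\sum_{i=1}^{k-1}(1-q^i)(1-q^{k-i})=\frac{k-1}2(1+q^k)-\frac{q-q^k}p .$$
Also,
$$P(w=0)=pq^{k-1}+\tfrac{k-1}2tq^{k-2},$$
$$P(w=j)=ptq^{k-2j-1}+\tfrac{k-2j-1}2t^2q^{k-2j-2}\qquad(j=1,2).$$
Substitution gives
$$S(k)-\tfrac12F(k)\le-0.032+q^k(0.334-0.018k)<0\qquad(k\ge6).$$

It remains to treat a set $A_l$ with a hole. With probability $pq^{k-1}$, a given hole is the only mark. The true cluster then dies, while $S(k)$ credits it with at least $\Gamma_{33}(0)>3.13$. We may therefore subtract $3.13\,pq^{k-1}$, which is at least $\eta_k/2$.

The expected weight is thus at least halved in every case. Nonempty sets have weight greater than one, and the initial mean weight is finite. Hence $\pi_n\le C2^{-n}$ and $\lambda\le1$. This proves $p_{c1}\ge0.3028>(\sqrt{13}-3)/2$.

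## 3. Upper threshold

### 3.1. Duality

Put $p_d=1-\bar p_{c1}$, and first let $p<p_d$. By Section 2.1 the dual percolates in cones. Arches embed in $G$ below some fixed layer, so

$$P(x\leftrightarrow O)\le Ce^{-cl}\qquad\text{for }x\text{ in layer }l. \tag{12}$$

Choose two vertices of $G_L$ independently and uniformly. With probability tending to one, both lie below layer $3L/4$ and are farther apart horizontally than $2^{-L/4}$. An arch between layers $L/2$ and $3L/4$ then separates them with probability tending to one. The largest cluster therefore occupies a vanishing fraction of $G_L$.

If also $p>p_{c1}$, take $K$ large enough for both lattices. With probability bounded below, an open arch encloses an infinite open path in a cone starting two layers below its centre. There are infinitely many disjoint regions in which this can happen independently. Hence there are almost surely infinitely many infinite clusters.

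Now let $p\ge p_d$. By Section 2.1 all dual clusters are finite, including at $p=p_d$. Every $G_L$ is then surrounded by an open circuit, and any two infinite clusters meet a common such circuit. An infinite cluster exists because $p_d>1/2$, so it is unique. Section 4 shows that the cluster of $O$ has positive density at $p_d$, and hence at all larger $p$. Thus $p_{c2}=p_d$, which is Eq. (2), and this is also the uniqueness threshold.

Exchanging the two lattices in the arch and circuit arguments gives $p_{c1}+\bar p_{c2}=1$, where $\bar p_{c2}$ is the uniqueness threshold of $\bar G$.

### 3.2. Bounds from the dual lattice

We first apply Section 2.2 to $\bar H$, with $p=0.44$ and $(g_1,g_2,\beta)=(0.3205,0.17,0.0048)$. The configurations follow from the parities of the extreme seeds.

- For $w=0$, we have $(1,p^2,0)$ or $(p,p,0)$ with equal probability. Some site is reached with probability $1-q^2/2$.
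- For $w=1$, we have $(1,p,0)$, and a site is always reached.
- For even $w\ge2$, we have at least $(1,1,0)$ or $(p,p,p-pq^2)$ with equal probability. Some site is reached with probability at least $1-q^4/2$.
- For odd $w\ge3$, we have at least $(1,p,p^2)$, using the inner neighbour of the odd seed. A site is always reached.

With the same conventions as before, Eqs. (7) and (8) give the following.

| $w$ | $Q_0$ | $Q_1$ | $Q_2$ | $Tf$ | $f/2$ |
|---|---|---|---|---|---|
| $0$ | .464514 | .087026 | .024209 | .50008 | .5 |
| $1$ | .603485 | .154580 | .046656 | .66518 | .66505 |
| even $\ge2$ | .657845 | .231906 | .082919 | .75028 | .75005 |
| odd $\ge3$ | .680250 | .241488 | .133166 | .78450 | .75005 |

For a single seed with a clear side, consider the event that the detour produces a mark when there would otherwise be none. Summing over the length of the run and the parity of the seed gives its probability as
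$$\frac{p^4}2\,\frac{pq\psi}{1-p^2q}\Big[(1-\psi)(1+p^2q)+2pq(1-p\psi)\Big]=0.0024210 .$$
With two clear sides, the two events overlap with probability at most $q(p^5\psi)^2<0.00004$. Each clear side thus adds more than $0.0024=\beta/2$ to $Tf$. It follows that $\bar p_{c1}<0.44$, or $p_{c2}>0.56$.

Next we apply Section 2.3 to $\bar H$, with $p=0.43$ and $r=0.471$. Here
$$M=\begin{pmatrix}.245100&.184900&0\\.190727&.293647&.072076\\0&.095392&.126449\end{pmatrix}.$$
With $\mathbf h=(1,1.22,0.34)^\top$, Eq. (9) holds and $M\mathbf u\le0.1965\,\mathbf h$. The reach $X$ is largest when $\mathbf v=(1,0,0)$. In Eq. (10) we may therefore take independent $X,X'$ with
$$P(X\ge1)=0.43,\qquad P(X\ge j)=0.1965\,r^{j-2}\quad(j\ge2).$$
Then $EX=0.801456$, and $P(X+X'\ge j)$ for $j=1,\dots,7$ equals
$$.6751,\quad.40891,\quad.235886,\quad.131528,\quad.071570,\quad.038241,\quad.020146 .$$

Put $g=0.34$. Give a hull containing $J$ sites the weight $V(J)=E[1+gw;\ \text{some site is marked}]$. Adding one site at the end gives
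$$V(J)-V(J-1)=g-\epsilon_J,\qquad\epsilon_J=q^{J-1}[g-p+(J-1)pg].$$
Here $\epsilon_1=-0.09$, and $\epsilon_J>0$ for $J\ge2$. The interval in Eq. (10) has $k'=1+w+X+X'$ vertices. Its number of sites $J'$ is $\lfloor k'/2\rfloor$ or $\lceil k'/2\rceil$ with equal probability. Hence
$$2E[V(J')\mid w]=gw+g(1+2EX)-\sum_{k\ge1}\epsilon_{\lceil k/2\rceil}P(k'\ge k).$$
Keep the terms with $k\le8$, using $(\epsilon_2,\epsilon_3,\epsilon_4)=(.032034,.065760,.064558)$. The right side is at most $0.9980$ for $w=0$, and at most $gw+0.9991$ for $w=1$. The sum increases with $w$ for $w\ge1$, so the right side is always below $1+gw$.

Averaging over the marks gives $EV(J')\le V(J)/2$, and so $\pi_n\le C2^{-n}$. Thus $\bar p_{c1}\ge0.43$, or $p_{c2}\le0.57$.

## 4. Correlation analysis

The correlation between $O$ and layer $l$ decays exponentially below $p_d$, by Eq. (12). We now show that it does not decay at all at $p_d$. The main step concerns $\bar H$ at its critical point $p=\bar p_{c1}$, where $Y_n\le1$ and Eqs. (5) and (6) hold. We claim that

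$$u_k:=P(o\leftrightarrow\text{layer }k)\le C(\log k)^3/k\qquad(k\ge2). \tag{13}$$

Let $W_x$ count the top vertices joined to a bottom vertex $x$ in the slab $[0,n]$. By Eq. (5),
$$EW_x\le(2d+1)P(W_x\ge1)+Ce^{-cd}.$$
Take $d$ to be a large multiple of $n+1$. Translation invariance with $Y_n\le1$, and Eq. (6), give respectively
$$D_n:=EZ_n\le C(n+1),\qquad U_n:=\max_xEW_x\le Ce^{-cn}.$$

Consider a self-avoiding path that starts in the bottom layer of a slab. Following Hammersley and Welsh [15], split it at its last visit to its highest layer, then at the last visit of the remainder to its lowest layer, and so on. The pieces cross slabs alternately upward and downward. The upward spans strictly decrease, and each downward span is at most the preceding upward span. By the BK inequality, the mean size of the slab cluster of any bottom vertex is at most
$$\Lambda=\prod_{n\ge0}\Big[1+U_n\Big(1+\sum_{j\le n}D_j\Big)\Big]<\infty .$$

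Let $\mathcal E$ be the event that $o$ reaches layer $k$ inside the box of depth $k$ and half-width $d=\lceil C_1\log k\rceil$. For large $C_1$, Eq. (5) gives $u_k\le P(\mathcal E)+Ck^{-2}$. Split a path from $o$ in this box at a lowest vertex. The BK inequality bounds the mean size of the cluster of $o$ in the box by
$$\sum_{n\le k}(2d+1)Y_n\Lambda\le Cdk .$$
Exploring this cluster decides $\mathcal E$. It examines $\mathcal N$ bonds, with $E\mathcal N\le Cdk$ at every $p'\le p$.

We now use the inequality of O'Donnell and Servedio [16], in the spirit of [17]. Let $\xi$ be the number of examined open bonds minus $p'\mathcal N$. It is a stopped martingale with $E\xi^2=p'(1-p')E\mathcal N$. The Cauchy–Schwarz inequality gives

$$\frac{dP_{p'}(\mathcal E)}{dp'}=\frac{E[\xi\mathbf 1_{\mathcal E}]}{p'(1-p')}\le\sqrt{\frac{P_{p'}(\mathcal E)\,E\mathcal N}{p'(1-p')}} . \tag{14}$$

Every increasing event $A$ satisfies $P_{p^{1+\varepsilon}}(A)\le P_p(A)^{1+\varepsilon}$ [11, Theorem 2.38]. Apply this to the connection from each bottom vertex of the box to layer $0$ in $[0,k]$. With Eq. (6), this gives
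$$P_{p^{1+\varepsilon}}(\mathcal E)\le(2d+1)Y_k\,(Ce^{-ck})^{\varepsilon}.$$
For $\varepsilon=2\log k/(ck)$, the right side is at most $Cd/k^2$. Integrating Eq. (14) from $p^{1+\varepsilon}$ to $p$ yields
$$\sqrt{P_p(\mathcal E)}\le C\sqrt d/k+C\varepsilon\sqrt{dk},$$
which proves Eq. (13).

Return to $G$ at $p_d$, and let $x$ lie in layer $L$. For a dual vertex $y$, let $\mathcal C(y)$ be its dual cluster within the layers at and below $y$. Fix a large $l_0$ and define two events.

- $B_1$: for some $y$ in a layer $l\ge l_0$, the cluster $\mathcal C(y)$ extends to horizontal distance $1$ from $y$.
- $B_2$: for some $k\ge l_0$, a vertex $y$ in layer $L-k\ge l_0$ has two bond-disjoint paths to layer $L+1$ inside $\mathcal C(y)$ and within horizontal distance $1$ of $y$. In addition, $\mathcal C(y)$ comes within two spacings of layer $L-k$ of the horizontal position of $x$.

By Eq. (5), $P(B_1)\le\sum_{l\ge l_0}3\cdot2^l\,Ce^{-c2^l}$. A vertex $y$ at $j$ spacings from $x$ contributes at most $\min(u_k^2,Ce^{-cj})$ to $P(B_2)$, by the BK inequality and Eq. (5). Equation (13) then gives
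$$P(B_2)\le C\sum_{k\ge l_0}(\log k)^7/k^2 .$$
Choose $l_0$ so that both probabilities are below $1/4$, uniformly in $L$ and $x$.

Suppose that $L>2l_0$ and that neither event occurs. Suppose also that all bonds of $G_{l_0}$, and the first $l_0$ tree bonds above $x$, are open. If $x$ were not joined to $O$ in $G_L$, an open cycle in the dual of $G_L$ would separate them. This cycle would lie below layer $l_0$. It could not wind around $O$, since $B_1$ fails, so it would pass through the outer face. It would also cross the tree path from $x$ to $O$, necessarily at a layer $\le L-l_0$. Its highest vertex would then realize $B_2$, a contradiction.

All these conditions are increasing events for the bonds of $G$. The Harris inequality gives
$$P(x\leftrightarrow O\text{ in }G_L)\ge\tfrac12\,p_d^{\,l_0+n_0},$$
where $n_0$ is the number of bonds of $G_{l_0}$. The finitely many smaller $L$ are trivial. For $x$ in an inner layer $l$, we use $G_l\subset G_L$. This proves Eq. (3) and completes the proofs of Eqs. (1) and (2).

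## 5. Summary

We have shown that $0.3028\le p_{c1}<0.31$ and $0.56<p_{c2}\le0.57$. The rigorous interval for $p_{c1}$ shrinks from a length of $0.105$ to $0.0072$, and the bound on $p_{c2}$ is stronger than the phenomenological one in [9]. Both intervals contain the Monte Carlo estimates of [3], and both exclude the closed forms proposed in [6].

The duality relation holds for the EBT, contrary to the conclusion of [4,6,7]. In the proof, the self-similarity of the layers takes the place of transitivity. The limiting density of the cluster of the midpoint is zero below $p_{c2}$, while that density stays bounded away from zero at $p_{c2}$. The exact values of the two thresholds remain unknown.
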